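\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\def\endpf{\hfill$\Box$\medskip}
\def\endrem{\hfill$\diamond$\medskip}

\begin{document}
\title{Huge random graphs can be generated together with their components and minimum spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A local-access generator answers queries about a random object that is too large to be written down. Goldreich, Goldwasser and Nussboim (2003) raised the question of which global queries such a generator can support, and Biswas et al.\ (2024) asked for generators that produce a random graph jointly with a combinatorial structure on it. For sparse Erd\H{o}s--R\'enyi graphs, the known polylogarithmic-time generators answer adjacency queries.

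We settle the problem for connected components and for the minimum spanning tree. We give a memoryless generator for the complete graph on $n$ vertices with independent exponential weights, that is, for the whole Erd\H{o}s--R\'enyi process. It returns the component of any vertex at any time, with its exact size. It finds the largest component from the critical window onwards, and the edge whose arrival first connects two given vertices. It also computes neighbours, medians and routing steps in the minimum spanning tree. Each query takes time polynomial in $\log(n/\delta)$, and the table of all answers is within total variation distance $\delta$ of the correct law.

The components are generated first, as the intervals between records of one linearly tilted random walk, and the edges are then fitted to them.
\end{abstract}

\section{Introduction}

\subsection{The random graph process}
Give the edges of the complete graph on $n\geq 2$ vertices independent exponential (rate $1$) weights $w(u,v)$. The edges of weight at most $t$ form a graph $G(t)$, which has the Erd\H{o}s--R\'enyi law $G(n,1-e^{-t})$. As $t$ increases, components merge two at a time. By Kruskal's algorithm, the $n-1$ edges that cause a merger form the minimum spanning tree $T$.

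In the critical window $t=1/n+O(n^{-4/3})$ the largest components have order $n^{2/3}$ vertices \cite{aldous}, and later there is a giant component. The expected diameter of $T$ has order $n^{1/3}$ \cite{abr}. So exploring a large component, or following a long path of $T$, costs a power of $n$.

\subsection{Local access since 2003}
Goldreich, Goldwasser and Nussboim \cite{ggn} began the general study of algorithms that answer queries about a huge random object in time polylogarithmic in its size. Part of their programme concerns \emph{complex queries}, whose answers cannot feasibly be computed from a few entries of the object. One of their examples is the next vertex along a Hamiltonian path.

For sparse Erd\H{o}s--R\'enyi graphs, Naor and Nussboim \cite{nn} implemented neighbour lists. Biswas, Rubinfeld and Yodpinyanee \cite{bry} implemented pair, next-neighbour and random-neighbour queries in $G(n,p)$ for all $p$. Biswas et al.\ \cite{joint} then posed the problem of generating a random graph together with a combinatorial structure on it. They solved it for a maximal independent set, in time $(\log n)^{O(1)}/p$ per query, which is polylogarithmic for dense graphs.

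The questions in \cite{ggn,joint} are stated in general terms. We take them up for the component structure. At time $c/n$ with fixed $c\neq1$, a short exploration decides with high probability whether two vertices are connected. This does not give the size of the giant, and it fails in the critical window. We know of no earlier polylogarithmic-time generator for either task, even at a single time, or for the tree $T$.

We use the memoryless model of \cite{ggn,bry,joint}. The \emph{tape} is a family of independent fair bits indexed by finite binary words. A \emph{generator} is a deterministic algorithm that may read any entry of the tape, and retains nothing between queries. Its answers therefore do not depend on the order of the queries.

\subsection{The main results}
The generator receives $n$ and an integer accuracy parameter $b\geq\log_2 n$. Times are taken from the grid
\[
\Theta:=2^{-b}\mathbb{Z}\cap[0,2^b].
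\]
A large component needs a short description. Call a bijection $\pi$ from the \emph{positions} $1,\ldots,n$ to the vertices \emph{admissible} if every component of every $G(t)$ is the image of an interval of positions. Given $w$ and an admissible $\pi$, consider the following queries.
\begin{itemize}
\item \textsc{Vertex}$(j)$ and \textsc{Position}$(v)$ return $\pi(j)$ and $\pi^{-1}(v)$.
\item \textsc{Weight}$(u,v)$ returns $w(u,v)$, rounded up to a multiple of $2^{-b}$.
\item \textsc{Neighbours}$(v,t)$, for $t\in\Theta$ with $t\leq b/n$, lists the neighbours of $v$ in $G(t)$.
\item \textsc{Component}$(v,t)$, for any $t\in\Theta$, returns the interval occupied by the component of $v$ in $G(t)$.
\item \textsc{Largest}$(t)$, for $t\in\Theta$ with $t\geq 1/n-bn^{-4/3}$, returns the interval occupied by the largest component of $G(t)$ (the leftmost one in case of a tie).
\item \textsc{Merge}$(u,v)$ returns the edge whose arrival first connects $u$ to $v$. This is the heaviest edge on the path of $T$ between them.
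\item \textsc{Tree}$(v)$ lists the neighbours of $v$ in $T$.
\item \textsc{Median}$(u,v,z)$ returns the vertex common to the three paths of $T$ between $u$, $v$ and $z$.
\item \textsc{Next}$(u,v)$ returns the vertex after $u$ on the path of $T$ from $u$ to $v$.
\end{itemize}
In the queries with two vertex arguments, $u\neq v$. An interval gives the exact size of a component, and \textsc{Vertex} then gives access to each of its members.

\begin{Theorem}\label{Tmain}
There are a constant $C$ and a generator that answers each of these queries in time at most $Cb^C$, with the following property. For all $n\geq2$ and $b\geq\log_2n$, the tape can be coupled with independent exponential weights $w$ and an admissible $\pi$ so that, with probability at least $1-2^{-b}$, all queries are answered correctly.
\end{Theorem}

The error bound holds for all queries simultaneously. Taking $b$ to be a large multiple of $\log n$ gives polylogarithmic time, and the range of \textsc{Neighbours} then extends past the connectivity threshold.

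\begin{Corollary}\label{Cmain}
(a) For rational $p\in[1/n,1]$, the size of the largest component of $G(n,p)$ can be sampled within total variation distance $\delta$ in time polynomial in $\log(n/\delta)$ and the bit length of $p$.\\
(b) Suppose that there are one-way functions secure against polynomial-size circuits. Then the tape can be replaced by a key of $b$ random bits, so that queries still take time polynomial in $b$, and the answers are computationally indistinguishable from those for $(w,\pi)$.
\end{Corollary}

\subsection{Further comments on the method and related work}
We need a representation of the components at all times by one sample of $n$ exponential variables. It goes back to the theses of Armend\'ariz \cite{armendariz} and Uribe Bravo \cite{uribe}. The partition-valued form used here is due to Limic \cite{limic}; see also Martin and R\'ath \cite{mr}. Broutin and Marckert \cite{bm} obtain an admissible order from Prim's algorithm, and Corujo and Limic \cite{cl} add spanning and surplus edges to the construction of \cite{limic}. The task left to us is to evaluate such a representation at one place without computing the rest.

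Our search for maxima follows the bisection methods for Brownian motion of Calvin, Hefter and Herzwurm \cite{chh} and of Grill, Valko and Munos \cite{gvm}. Here the walk is not homogeneous, and the bounds must hold for all tilts at once. First-return queries for random Dyck paths were implemented in \cite{bry}. The sampling tools of Section \ref{S:arrays} are known, and are credited there.

Computing a spanning tree locally in a graph that already exists is a different problem. Peng and Wang \cite{pw} give local access to a spanning tree of $G(n,n^{\gamma-1})$ with $\widetilde O(n^{(1-\gamma)/2})$ probes. For certain $d$-regular expanders with random integer weights, they give access to the minimum spanning tree with $\widetilde O(d^2\sqrt n)$ probes. Our generator chooses the graph itself, so Theorem \ref{Tmain} gives no bound in their model.

\medskip
Section \ref{S:walk} builds the weighted graph from a walk, and Section \ref{S:max} finds the maxima of this walk. Section \ref{S:arrays} collects the sampling tools. In Section \ref{S:meet} these ingredients are combined to compute components and edges. Section \ref{S:concl} treats medians and the largest component, and completes the proofs. Section \ref{S:questions} lists what remains open.

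We may assume that $b$ exceeds any fixed constant, since the answers at a higher accuracy determine those at a lower one. An event is \emph{negligible} if its probability is $O(2^{-2b})$, and a computation is \emph{fast} if it takes time $b^{O(1)}$. All implied constants are absolute. We often use $n\leq2^b$ in union bounds.

\section{Weights from a single walk}\label{S:walk}
Give each vertex an independent exponential (rate $1$) \emph{clock}. Let $x_1<\cdots<x_n$ be the clocks in increasing order, and let $\pi(j)$ be the vertex with clock $x_j$. Then $\pi$ is uniform and independent of $(x_j)$. The spacings
\[
D_j:=x_j-x_{j-1},\qquad 2\leq j\leq n,
\]
are independent exponentials with rates $n-j+1$. Define
\begin{equation}\label{Etau}
S_t(j):=x_j-tj,\qquad \tau_1:=\infty,\qquad \tau_i:=\min_{j<i}\frac{x_i-x_j}{i-j}\quad(2\leq i\leq n).
\end{equation}
Call $i$ a \emph{$t$-record} if $S_t(i)>S_t(j)$ for all $j<i$, or equivalently if $\tau_i>t$. Cutting just before each $t$-record divides the positions into intervals, the \emph{$t$-blocks}. A \emph{block} is a $t$-block for some $t\geq0$. Any two blocks are nested or disjoint.

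We shall see that the $\tau_i$ are almost surely distinct. So at time $\tau_i$, $i\geq2$, exactly two blocks merge:
\[
L_i=[i-\ell_i,\,i-1]\quad\mbox{and}\quad R_i=[i,\,i+r_i-1].
\]
Each pair $j<k$ belongs to $L_i\times R_i$ for exactly one index $i=i(j,k)$.

Given the clocks, choose $\alpha_i$ uniformly in $L_i$ and $\beta_i$ uniformly in $R_i$, all independently. Let $E_{jk}$, $j<k$, be further independent exponential (rate $1$) variables. For $i=i(j,k)$ put
\begin{equation}\label{Ew}
w(\pi(j),\pi(k)):=
\begin{cases}
\tau_i & \mbox{if } (j,k)=(\alpha_i,\beta_i),\\
\tau_i+E_{jk} & \mbox{otherwise.}
\end{cases}
\end{equation}
Write $e_i$ for the edge between $\pi(\alpha_i)$ and $\pi(\beta_i)$.

The law of the block process in the next statement is the equal-mass case of the representation in \cite{limic}. We include a direct proof that also accounts for the edges.

\begin{Proposition}\label{Prep}
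The weights (\ref{Ew}) are independent exponential (rate $1$) variables. For every $t\geq0$, the components of $G(t)$ are the images under $\pi$ of the $t$-blocks. The edges of $T$ are $e_2,\ldots,e_n$.
\end{Proposition}

\noindent\emph{Proof.}
For fixed $x_1,\ldots,x_{i-1}$, the map $x_i\mapsto\tau_i$ is an increasing piecewise linear bijection from $(x_{i-1},\infty)$ onto $(0,\infty)$. Hence $(x_i-x_1)_{i\geq2}\mapsto(\tau_i)_{i\geq2}$ is a piecewise linear bijection onto $(0,\infty)^{n-1}$. In particular $\tau=(\tau_i)_{i\geq2}$ has a density, and there are almost surely no ties.

Every edge between different $t$-blocks has weight greater than $t$. By induction over the mergers, the edges $e_i$ with $\tau_i\leq t$ form a spanning tree of each $t$-block. This proves the last two assertions.

For $t=\tau_i$ we have $S_t(i)=\max_{j<i}S_t(j)$. This maximum is attained at the last $t$-record before $i$, which is $i-\ell_i$. Thus
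\begin{equation}\label{Einv}
x_i-x_{i-\ell_i}=\ell_i\tau_i.
\end{equation}
On a region where the order of the $\tau_i$ is fixed, this is a triangular linear system, and the map $\tau\mapsto(x_i-x_1)_{i\geq2}$ has Jacobian $\prod_i\ell_i$.

Start from a position $j$ and apply $i\mapsto i-\ell_i$ until reaching $1$. A position $i\geq2$ is visited exactly when $i\leq j$ and $\tau_i>\tau_k$ for all $k\in(i,j]$, that is, when $j\in R_i$. Summing (\ref{Einv}) along these chains gives
\[
\sum_{j\geq 2}(x_j-x_1)=\sum_{i\geq2}\ell_ir_i\tau_i .
\]
The vector $(x_j-x_1)_{j\geq2}$ has density $(n-1)!\exp(-\sum_j(x_j-x_1))$. So $\tau$ has density
\[
(n-1)!\,\prod_{i\geq2}\ell_i\,e^{-\ell_ir_i\tau_i}.
\]

Now fix $\pi$, the order of the $\tau_i$, and all the $\alpha_i,\beta_i$. Then (\ref{Ew}) is a linear map with unit Jacobian from $\tau$ and those $E_{jk}$ that it uses. The sum $|w|$ of all weights equals $\sum_i\ell_ir_i\tau_i$ plus the sum of these $E_{jk}$. Our choice therefore contributes to the density of $w$ the term
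\begin{equation}\label{Eterm}
\frac{1}{n!}\,(n-1)!\prod_i\ell_i\prod_i\frac1{\ell_ir_i}\;e^{-|w|}
=\frac{e^{-|w|}}{n}\prod_i\frac1{r_i}.
\end{equation}

A vector $w$ with distinct positive coordinates determines its $n-1$ mergers, with their times and edges. Its preimages correspond to the $2^{n-1}$ ways of deciding, at each merger, which component lies on the right. Indeed, these decisions determine $\pi$, and then $w$ determines the remaining variables. Summing (\ref{Eterm}) over the preimages gives
\[
\frac{e^{-|w|}}{n}\prod_{\rm mergers}\Big(\frac1\ell+\frac1r\Big)
=\frac{e^{-|w|}}{n}\prod_{\rm mergers}\frac{\ell+r}{\ell r},
\]
where $\ell$ and $r$ are the merging sizes. Each component created by a merger, except the last, enters exactly one later merger. So the product telescopes to $n$, and the density is $e^{-|w|}$. \endpf

\section{Maxima of the tilted walk}\label{S:max}
Put
\[
\eps:=2^{-6b},\qquad \eta:=2^{-10b},\qquad \Theta':=\eps\mathbb{Z}\cap[0,2^b]\supset\Theta .
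\]
The generator will know the clocks only approximately. Let $\tilde x_j$ be dyadic numbers with $O(b)$ bits such that $|\tilde x_j-x_j|\leq\eta$, and write
\[
\tilde S_t(j):=\tilde x_j-tj,\qquad \tilde M_t(j):=\max_{k\leq j}\tilde S_t(k).
\]

\begin{Proposition}\label{Pmax}
Outside a negligible event depending only on the clocks, the following holds for every such sequence $\tilde x$, every $t\in\Theta'$ and every $j$. The value $\tilde M_t(j)$ is found by a fast algorithm that reads $O(b^5)$ terms of $\tilde x$.
\end{Proposition}

We use two estimates for a centred sum $W$ of $m$ independent exponential variables with means in $[1/2,1]$. Each centred summand $Y$ satisfies $\EE e^{\theta Y}\leq e^{\theta^2}$ for $|\theta|\leq1/2$. Taking $\theta=\pm1/(2\sqrt m)$ gives
\begin{equation}\label{Etail}
\PP(|W|\geq u\sqrt m)\leq3e^{-u/2},\qquad u>0.
\end{equation}
The variance of $W$ is at least $m/4$. By the Berry--Esseen theorem there is an absolute constant $m_0$ such that
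\begin{equation}\label{Eclt}
\PP(W>\sqrt m/4)\geq\tfrac14\quad\mbox{and}\quad\PP(W<-\sqrt m/4)\geq\tfrac14,\qquad m\geq m_0.
\end{equation}

A \emph{tile} is an interval of positions $I=[y-2^k,y]$, $k\geq0$, such that $2^k\leq N$, where $N:=n-y+1$. For each spacing inside $I$, the variable $ND_j$ has mean in $[1/2,1]$. There are at most $n^2$ tiles.

For $j\geq2$, the interval $[1,j]$ is a union of $O(b)$ tiles. To see this, start at $y=j$, take the largest $2^k\leq\min(n-y+1,y-1)$, and continue from $y-2^k$. Each step multiplies $n-y+1$ by at least $3/2$, or reduces $y-1$ by at least half.

\begin{Lemma}\label{Lchord}
Outside a negligible event, for every tile, every subinterval $[a,a+m]$ of it and every real $t$,
\[
\max_{a\leq j\leq a+m}S_t(j)\leq\max\{S_t(a),S_t(a+m)\}+32b\sqrt m/N .
\]
\end{Lemma}

\noindent\emph{Proof.}
Write $N(x_j-x_a)=\mu(j)+W(j)$, where $\mu(j)$ is the mean. By (\ref{Etail}), we have $|W(j)|\leq16b\sqrt{j-a}$ for all tiles and all $a\leq j$ in them, except with probability $3n^4e^{-8b}$. The function $\mu$ is convex, because the mean spacings increase. So for $m\geq1$ and $\theta=(j-a)/m$,
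\[
N\big(x_j-(1-\theta)x_a-\theta x_{a+m}\big)\leq W(j)-\theta W(a+m)\leq32b\sqrt m .
\]
The left side is unchanged when $x$ is replaced by $S_t$. \endpf

Given a tile $I=[y-2^k,y]$, a mesh $m\in\{1,\ldots,2^k\}$ and a time $t$, call the positions in $I\cap(y+m\mathbb{Z})$ \emph{mesh points}. A mesh point $j$ is \emph{high} if
\[
S_t(j)\geq\max_IS_t-70b\sqrt m/N .
\]

\begin{Lemma}\label{Lhigh}
Outside a negligible event, there are $O(b^3)$ high points for every tile, every mesh and every $t\in\Theta'$.
\end{Lemma}

\noindent\emph{Proof.}
Fix $I$, $m$ and $t$. Put $H=70b\sqrt m$, $g=(560b)^2$ and $K=40b$.

The mean increment $1/(n-j+1)-t$ of $S_t$ increases with $j$. Split $I$ at the deterministic position where it changes sign; one part may be trivial. Read the right part forwards and the left part backwards. On either part, $Y:=NS_t$ then has independent increments with nonnegative means. Since $\sqrt{gm}/4=2H$, (\ref{Eclt}) shows that $Y$ rises by more than $2H$ over any $gm$ steps with probability at least $1/4$.

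Fix one part and a mesh point $z$ in it. Let $\sigma_0=z$. Let $\sigma_{q+1}$ be the first mesh point of the part, if any, that lies at least $gm$ steps beyond $\sigma_q$ and has $Y\geq Y(z)-H$. These are stopping times. Consider the event that $\sigma_K$ exists and that, for each $q<K$, the walk is at most $Y(z)+H$ exactly $gm$ steps after $\sigma_q$. On this event, $K$ successive attempts to rise by more than $2H$ all fail. By the strong Markov property, its probability is at most $(3/4)^K\leq2^{-16b}$.

Suppose that the part has high points $z_0,\ldots,z_{Kg}$, listed in reading order, and take $z=z_0$. Every high point has $Y\geq Y(z)-H$, so $\sigma_q$ comes no later than $z_{qg}$, by induction. Moreover $Y\leq Y(z)+H$ throughout $I$. Hence the event just described occurs.

There are $O(2^{11b})$ choices of $I$, $m$, $t$, the part and $z$. So outside a negligible event there are never more than $2Kg=O(b^3)$ high points. \endpf

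\noindent\emph{Proof of Proposition \ref{Pmax}.}
It suffices to maximize $\tilde S_t$ over one tile $I$ with $O(b^4)$ evaluations. Keep a list of intervals of a common length, starting with $I$ alone. In each round, bisect all intervals in the list. Let $m$ be the new length, let $V$ be the largest value of $\tilde S_t$ at their endpoints, and put $h=34b\sqrt m/N$. Retain the intervals that have an endpoint of value at least $V-h$. This comparison can be made exactly, by squaring. When the length is $1$, return the largest endpoint value.

Since $\eta\leq1/N$, Lemma \ref{Lchord} shows that on each interval $\tilde S_t$ exceeds its larger endpoint value by at most $h$. So an interval containing a maximizer is never discarded, and the output is correct.

The same bound gives $V\geq\max_I\tilde S_t-h$. Each retained interval therefore has an endpoint at which
\[
S_t\geq\max_IS_t-2h-2\eta .
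\]
Such an endpoint is high, and it belongs to at most two intervals. By Lemma \ref{Lhigh}, the list has $O(b^3)$ members in each of at most $b$ rounds. \endpf

\section{Random arrays}\label{S:arrays}
We say that a random object is \emph{implemented with error $\delta$} if it can be coupled with the tape so that, with probability at least $1-\delta$, all the stated operations return correct values. Different objects use disjoint sets of tape addresses. Their couplings can then be taken independent, and the errors add.

Binomial, hypergeometric and Poisson laws with parameters at most $2^B$ can be sampled within total variation distance $2^{-B}$ in time polynomial in $B$, given the parameters to $O(B)$ bits. For example, these laws are log-concave with explicit modes, so Devroye's rejection method \cite{devroye} needs a bounded expected number of trials. One stops after $O(B)$ trials, and evaluates the probabilities to $O(B)$ bits by Stirling's series.

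A string of $2^B$ fair bits can be implemented together with its prefix sums \cite{ggn,gilbert}. Draw the total number of ones from the binomial law. Then split the count of each dyadic interval between its halves by a hypergeometric draw, using tape addresses that name the interval. There are $2^B$ draws in all, and one prefix sum needs at most $B+1$ of them.

The next lemma arranges such strings in a wavelet tree \cite{ggv}. Granboulan and Pornin \cite{gp} generate random permutations by a similar splitting.

\begin{Lemma}\label{Larray}
Let $Q\leq2^B$ and $k\leq B$. Independent uniform $k$-bit words $U_1,\ldots,U_Q$ can be implemented with error $2^{-B}$ so that the following take time polynomial in $B$: computing $U_q$, computing the rank of $q$ when the pairs $(U_q,q)$ are sorted lexicographically, and finding the index of a given rank.
\end{Lemma}

\noindent\emph{Proof.}
Attach an independent string of $2^B$ fair bits to each word $\sigma$ of length less than $k$. The \emph{class} of $\sigma$ is the increasing list of the indices whose word begins with $\sigma$. Let the $s$th member of this class take the $s$th bit of the string as its next bit. This defines independent uniform words.

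Given the size of a class and the place of $q$ in it, prefix sums give the next bit of $U_q$, the sizes of the two subclasses, and the place of $q$ in its subclass. Descending in this way computes $U_q$. The rank of $q$ is its place in the final class, plus the sizes of the classes $\sigma0$ over the steps at which $q$ moves to $\sigma1$.

Conversely, a rank determines a final class and a place in it, by descending and comparing with class sizes. Binary search on the prefix sums recovers the place in the parent class, and eventually the index.

There are at most $2^{2B}$ draws. Making each with accuracy $2^{-3B}$ gives the stated error. \endpf

The indices with a given word have consecutive ranks. So they can be located by binary search and listed. This gives a form of the sparse neighbour lists of \cite{nn} in which the error bound covers the entire matrix.

\begin{Lemma}\label{Lmatrix}
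Let $s\in[2,2n]$ be a power of two. Let $0<\lambda\leq2b/s$ be a number that can be computed fast to $O(b)$ bits. An $s\times s$ matrix of independent Bernoulli$(1-e^{-\lambda})$ entries can be implemented with error $O(2^{-12b})$, so that the ones in any row or column are listed fast.
\end{Lemma}

\noindent\emph{Proof.}
Take a Poisson$(s^2\lambda)$ number of balls. Assign them independent uniform rows and columns by two arrays from Lemma \ref{Larray}, with $B=20b$. The cells receive independent Poisson$(\lambda)$ numbers of balls. Put a one in each occupied cell.

The number of balls in a row or column is Poisson with mean at most $2b$. It exceeds $16b$ with probability at most $e^{2b}2^{-16b}\leq2^{-13b}$. If no row or column exceeds this bound, the total is at most $2^B$. To list a row, list its balls and look up their columns. Columns are treated symmetrically. \endpf

\section{The walk meets the arrays}\label{S:meet}
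We now implement the variables of Section \ref{S:walk}. Let $B=20b$, and let $n'$ be the power of two in $[n,2n)$.

\medskip
\noindent\emph{Clocks.}
Write the clock of $v$ as $-\log(1-U_v)$, with $U_v$ uniform on $(0,1)$. Keep the first $B$ bits of the $U_v$ in an array from Lemma \ref{Larray}. Outside a negligible event these words are distinct, and $1-U_v\geq2^{-3b}$ for all $v$. The array then gives $\pi$ and $\pi^{-1}$. Evaluating the logarithm at the truncated value gives $\tilde x_j$ with $|\tilde x_j-x_j|\leq\eta$.

\medskip
\noindent\emph{The variables $E_{jk}$.}
Take a matrix from Lemma \ref{Lmatrix} with $s=n'$ and $\lambda=b/n$. For $j<k$, let $U_{jk}$ be a uniform variable whose digits lie on the tape. Put
\[
E_{jk}:=
\begin{cases}
-\log\big(1-(1-e^{-\lambda})U_{jk}\big)&\mbox{if the entry $(j,k)$ is one,}\\
\lambda-\log(1-U_{jk})&\mbox{otherwise.}
\end{cases}
\]
These are independent exponential (rate $1$) variables. Outside a negligible event, $1-U_{jk}\geq2^{-4b}$ for all pairs. Then $B$ digits determine each $E_{jk}$ to within $\eps$. One row and one column list all pairs that contain a given position and have $E_{jk}\leq b/n$.

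\medskip
\noindent\emph{Endpoints of the tree edges.}
Reading $\alpha_i$ and $\beta_i$ directly from the tape would not suffice. A vertex in the giant takes part in order $n$ mergers, and must find the few in which it is an endpoint. We use the rule of reservoir sampling \cite{vitter}, which can be set up before the blocks are known.

For $2\leq i\leq n$ and $1\leq j\leq n$, put
\[
d(i,j):=\begin{cases} i-j&\mbox{if } j<i,\\ j-i+1&\mbox{if } j\geq i.\end{cases}
\]
\emph{Mark} each pair $(i,j)$ with probability $1/d(i,j)$, independently of everything else. Let $\alpha_i$ be the smallest $j\in L_i$ for which $(i,j)$ is marked, and let $\beta_i$ be the largest such $j\in R_i$. Both exist, since pairs with $d=1$ are always marked.

\begin{Lemma}\label{Lmarks}
Given the clocks, the $\alpha_i$ and $\beta_i$ are independent and uniform on $L_i$ and $R_i$. The marks can be implemented with error $O(2^{-2b})$ so that those in any row or column are listed fast.
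\end{Lemma}

\noindent\emph{Proof.}
Among the distances $1,\ldots,\ell$, the farthest mark is at distance $d$ with probability
\[
\frac1d\prod_{q=d+1}^{\ell}\Big(1-\frac1q\Big)=\frac1\ell .
\]
Different endpoints depend on disjoint sets of marks, so they are independent.

For each $k$ with $2\leq2^k\leq n$, divide $\{1,\ldots,n'\}^2$ into squares of side $2^k$. In each square place an independent matrix with entry probability $2^{-k}$. Lemma \ref{Lmatrix} applies, since $-\log(1-2^{-k})\leq2^{1-k}$. Mark a pair with $2^k\leq d(i,j)<2^{k+1}$ if its entry at level $k$ is one and a separate coin of bias $2^k/d(i,j)$ succeeds. The coin is simulated by $B$ bits of the tape.

At each level, the relevant pairs of a row or column lie in a bounded number of squares. So listing is fast. There are $O(n^2)$ matrices and coins, and the total error is $O(2^{-10b})$. \endpf

Define $w$ by (\ref{Ew}). By Proposition \ref{Prep} the weights are independent exponentials, and the $\tau_i$, $i\geq2$, are among them. Outside a negligible event:
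\begin{itemize}
\item[(i)] all weights are less than $2^b$;
\item[(ii)] any two weights differ by more than $\eps$;
\item[(iii)] no weight is within $2\eta$ of a multiple of $\eps$;
\item[(iv)] no weight is within $2\eps$ of a multiple of $2^{-b}$.
\end{itemize}
Indeed, the failure probabilities are $O(n^2\exp(-2^b))$, $O(n^4\eps)$, $O(n^2\eta/\eps)$ and $O(n^22^b\eps)$.

\begin{Proposition}\label{Psplit}
Outside a negligible event, the following computations are fast and correct for all inputs.\\
(a) Given $j$ and $t\in\Theta'$, find the $t$-block of $j$.\\
(b) Given $j<k$, find $i=i(j,k)$, the blocks $L_i,R_i$, the endpoints $\alpha_i,\beta_i$, and $\tau_i$ to within $\eps$.
\end{Proposition}

\noindent\emph{Proof.}
(a) Replacing $x$ by $\tilde x$ in (\ref{Etau}) changes each $\tau_i$ by at most $2\eta$. By (iii), $\tilde S_t$ and $S_t$ have the same strict records for every $t\in\Theta'$. So the $t$-blocks are the maximal intervals on which the nondecreasing function $\tilde M_t$ is constant. Proposition \ref{Pmax} and two binary searches find the block of $j$.

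(b) The positions $j$ and $k$ lie in different $t$-blocks exactly when $t<\tau_i$. By (a) and (i), binary search finds the largest such $t\in\Theta'$, and $t<\tau_i\leq t+\eps$. By (ii), no other merger occurs between $t$ and $\tau_i$. Hence the $t$-blocks of $j$ and $k$ are $L_i$ and $R_i$, and $i$ is the first position of $R_i$. Row $i$ of the marks gives $\alpha_i$ and $\beta_i$. \endpf

\section{Conclusions}\label{S:concl}
Two queries need a further argument. We identify vertices with their positions, and begin with medians.

If two of three given positions coincide, the repeated position is their median in $T$. Otherwise apply Proposition \ref{Psplit}(b) to the two outer positions. The smallest block containing the triple is $L_i\cup R_i$. One of its two \emph{sides}, $L_i$ or $R_i$, contains exactly two of the positions. Replace the third by the endpoint of $e_i$ on that side, and repeat.

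Both sides span subtrees of $T$, and $e_i$ joins them. The paths from the removed position to the other two thus enter their side at the inserted position. So each step preserves the median.

\begin{Lemma}\label{Lmedian}
Outside a negligible event, this procedure stops within $800b$ steps for every initial triple.
\end{Lemma}

\noindent\emph{Proof.}
Condition on the clocks and fix the initial triple. The enclosing block shrinks at each step, so no index $i$ is used twice. Given the past, each inserted position is therefore uniform on its side.

Suppose that the current enclosing block $A$ has size $s$. The blocks contained in $A$ with more than $s/2$ positions form a chain. Let $A_*$ be the smallest of them. Call a step from now on \emph{slow} if the side holding two positions has size greater than $s/2$. In a slow step this side contains $A_*$. So the removed position lies outside $A_*$, and the inserted one lies in $A_*$ with conditional probability greater than $1/2$.

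After three slow steps that all insert into $A_*$, the triple lies in $A_*$, and a fourth step cannot be slow. A step that is not slow leaves the triple in a block of size at most $s/2$. Hence, with conditional probability at least $1/8$, the next four steps either end the procedure or halve the enclosing block.

At most $b$ such successes are needed. The probability of fewer than $b$ in $200b$ groups of four steps is at most $2^b(15/16)^{200b}\leq2^{-17b}$. A union bound over the $n^3$ triples completes the proof. \endpf

Next we show that a largest block begins early compared with its length.

\begin{Lemma}\label{Llargest}
Outside a negligible event, the following holds for all $t\in\Theta$ with $t\geq1/n-bn^{-4/3}$. If $[z,z+\Lambda-1]$ is a largest $t$-block, then $z\leq b^9\Lambda$.
\end{Lemma}

\noindent\emph{Proof.}
We may assume $n>b^9$, so that $t\geq1/(2n)$. Put
\[
J:=\tfrac12\max\{n-1/t,\ n^{2/3}/b\},\qquad m:=\lfloor J/b^3\rfloor .
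\]
Then $J\leq n/2$ and $m\geq b^2/4\geq m_0$.

We first bound $\Lambda$ from below. For $2\leq j\leq J$, the variable $nD_j/2$ has mean in $[1/2,1]$. Consider the walk $nS_t/2$ on $[1,J]$. If $2J=n-1/t$, its mean increments are negative. If $2J=n^{2/3}/b$, they are at most
\[
\frac n2\Big(\frac1n+\frac{2J}{n^2}-t\Big)\leq bn^{-1/3},
\]
while $\sqrt m\leq n^{1/3}/b^2$. In both cases, the mean increase over at most $2m$ steps is at most $\sqrt m/10$.

Take a stretch of $2m$ steps in $[1,J]$, and let $m'=\lfloor m/400\rfloor$. By (\ref{Eclt}), the centred sum of its first $m$ steps is below $-\sqrt m/4$ with probability at least $1/4$. Independently, by Kolmogorov's inequality, the centred partial sums of the next $m'$ steps stay below $\sqrt m/10$ with probability at least $3/4$. If both events occur, the walk at these $m'$ positions is below its value at the start of the stretch. None of them is then a record, so $\Lambda\geq m'+1\geq m/400$.

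There are at least $b^3/4$ disjoint stretches. Thus, for large $b$,
\begin{equation}\label{Elower}
\Lambda\geq J/b^4\geq n^{2/3}/(2b^5)\geq2,
\end{equation}
except with probability $(13/16)^{b^3/4}$. The union of these exceptions over $t\in\Theta$ is negligible.

We now bound the blocks that begin late. Fix $z\geq4J$ and $1\leq k\leq n-z$. The spacings after $z$ have rates at most $n-z$. So $(n-z)(x_{z+k}-x_z)$ stochastically dominates a sum $\Gamma_k$ of $k$ independent exponential (rate $1$) variables. Also
\[
t(n-z)=1-t\big(z-(n-1/t)\big)\leq1-\frac{tz}2\leq1-\frac z{4n}.
\]
The Chernoff bound $\PP(\Gamma_k\leq(1-u)k)\leq e^{-ku^2/2}$ gives
\[
\PP\big(S_t(z+k)\leq S_t(z)\big)\leq\exp\Big(-\frac{kz^2}{32n^2}\Big).
\]
There are $O(2^{4b})$ choices of $(t,z,k)$. Hence, outside a negligible event, $z\geq4J$ and $S_t(z+k)\leq S_t(z)$ together imply $kz^2\leq b^2n^2$.

Finally let $z$ be the first position of a largest block. If $z<4J$, then $z<4b^4\Lambda$ by (\ref{Elower}). Otherwise apply the last implication with $k=\Lambda-1\geq\Lambda/2$. Since (\ref{Elower}) gives $n^2\leq8b^{15}\Lambda^3$, we obtain
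\[
z^2\leq2b^2n^2/\Lambda\leq16b^{17}\Lambda^2\leq b^{18}\Lambda^2 .
\]
This is the required bound. \endpf

\noindent\emph{Proof of Theorem \ref{Tmain}.}
Use the coupling of Section \ref{S:meet}. By Proposition \ref{Prep}, $w$ has the required law and $\pi$ is admissible. We have excluded a bounded number of negligible events, and for large $b$ their union has probability at most $2^{-b}$. Outside this union, every query is answered correctly and fast, as follows.

\textsc{Vertex} and \textsc{Position} are read from the array of clocks. \textsc{Component} is Proposition \ref{Psplit}(a), and \textsc{Merge} returns the edge $e_i$ found in Proposition \ref{Psplit}(b). The same proposition and (\ref{Ew}) give any weight to within $2\eps$. By (iv), this determines \textsc{Weight}.

For \textsc{Tree} at position $j$, list the indices $i$ for which $(i,j)$ is marked. These include every $i$ with $j\in\{\alpha_i,\beta_i\}$. For each listed $i$, apply Proposition \ref{Psplit}(b) to the pair $(i-1,i)$, and keep $e_i$ if $j$ is one of its endpoints.

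An edge of weight at most $b/n$ either lies in $T$ or has $E_{jk}\leq b/n$. The edges of both kinds at a given vertex can be listed. Filtering them with \textsc{Weight} answers \textsc{Neighbours}; rounding up does not affect comparison with $t\in\Theta$.

\textsc{Median} is covered by Lemma \ref{Lmedian}. The answer to \textsc{Next}$(u,v)$ is the unique neighbour $z$ of $u$ in $T$ with \textsc{Median}$(u,z,v)=z$.

For \textsc{Largest}, compute the $t$-blocks of all positions $q2^k\leq n$ with $0\leq k\leq b$ and $1\leq q\leq2b^9+1$. If $2^k\leq\Lambda<2^{k+1}$, a largest block contains a multiple of $2^k$. By Lemma \ref{Llargest}, the first such multiple is among the positions tested. So all the largest blocks are found.

Finally, stop any computation that exceeds the polynomial time bound valid outside the exceptional events, and return a default value. The time bound then holds for every tape. \endpf

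\noindent\emph{Proof of Corollary \ref{Cmain}.}
(a) Take $b=\lceil2\log_2n+\log_2(1/\delta)\rceil+4$. Choose $t\in\Theta$ at least $\min\{-\log(1-p),2^b\}$ and within $2^{1-b}$ of it. Then $t\geq1/n$, and $G(t)$ is within total variation distance $n^22^{-b}$ of $G(n,p)$. Return the length of \textsc{Largest}$(t)$, drawing and storing each bit of the tape when it is first read.

(b) Under the assumption, pseudorandom functions with $b$-bit keys and any polynomial input length exist \cite{hill,ggm}. The generator reads only addresses of polynomial length, so we can replace its tape by such a function. A distinguisher for the two generators, composed with the generator, would distinguish this function from a random one. The generator with a random tape is within $2^{-b}$ of the ideal answers by Theorem \ref{Tmain}. \endpf

\noindent\emph{Remark.} Part (b) is a statement about efficient observers. The total variation bound on the full table of answers is asserted only for the random tape. \endrem

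\section{Some questions and remarks}\label{S:questions}
{\bf 1.} Can \textsc{Largest} be supported at all subcritical times? Lemma \ref{Llargest} uses the lower bound on $t$ to place the largest block near the beginning of the walk. Well below the critical window, the generator would need another way to locate it.

\smallskip\noindent
{\bf 2.} Can a generator also return distances in $T$, or the exact number of components of $G(t)$? These are sums of many small contributions, and are not given by a few maxima of the walk.

\smallskip\noindent
{\bf 3.} The representation of \cite{limic} allows unequal vertex masses. Does Theorem \ref{Tmain} extend to rank-one random graphs with heavy-tailed masses? Lemma \ref{Lchord} would have to allow for large jumps.

\smallskip\noindent
{\bf 4.} We have not tried to minimize the exponent $C$. What is the least power of $\log n$ needed for \textsc{Component} in the critical window?

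\end{document}
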